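\documentclass[letterpaper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.85in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\hp}{\hat p}
\newcommand{\hq}{\hat q}
\newcommand{\m}{\mathbf{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
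\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title[Hilbert Expansion for Arbitrary Data]{Hilbert Expansion for the Relativistic Vlasov-Maxwell-Landau System: Arbitrary Data and the Optimal Time Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 82C40; Secondary: 76P05, 35Q20, 35Q83}

\begin{abstract}
We justify the Hilbert expansion of the relativistic Vlasov-Maxwell-Landau (r-VML) system, to every order, for arbitrary smooth vacuum-free data with exponential momentum tails. The data need not be small or close to a local Maxwellian. After a nonlinear initial layer is added, the expansion holds on every compact subinterval of the lifespan of the relativistic Euler-Maxwell flow. If this flow is global, initially localized, and decays at an integrable power rate, the expansion holds up to time $c_0/\e$, where $\e$ is the Knudsen number. The error of the fluid approximation is then exactly of order $\e t$ for large $t$, so the Euler-Maxwell limit in Sobolev spaces is valid precisely for $t=o(1/\e)$. Ouyang, Wu and Xiao had treated well-prepared data around small flows, for $t\le\e^{-1/3}$. The finite-time result also holds for the relativistic Landau equation.
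\end{abstract}

\keywords{Hilbert expansion; relativistic Vlasov-Maxwell-Landau system; initial layer; Fisher information; Euler-Maxwell system}

\maketitle

\section{Introduction}

\subsection{Relativistic Vlasov-Maxwell-Landau System}

A hot dilute gas of electrons, moving through a fixed background of ions, is governed by the relativistic Vlasov-Maxwell-Landau (r-VML) system. When collisions dominate, the gas should behave like a perfect charged fluid. This paper asks from which initial states this happens, and for how long.

We set the physical constants equal to one and write $p^0=\sqrt{1+|p|^2}$ and $\hp=p/p^0$. For $t\geq0$ and $x,p\in\R^3$, the system reads
\begin{equation}\label{vml}
\begin{cases}
\p_tF^\e+\hp\cdot\nabla_xF^\e-(E^\e+\hp\times B^\e)\cdot\nabla_pF^\e=\e^{-1}\cC[F^\e,F^\e],\\
\p_tE^\e-\nabla_x\times B^\e=4\pi\int\hp F^\e\ud p,\qquad \p_tB^\e+\nabla_x\times E^\e=0.
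\end{cases}
\end{equation}
It is supplemented by the Gauss laws, which it propagates:
\begin{equation}\label{gauss}
\nabla_x\cdot E^\e=4\pi\Big(\bar n-\int F^\e\ud p\Big),\qquad \nabla_x\cdot B^\e=0.
\end{equation}
Here $\e$ is the Knudsen number and $\bar n>0$ is the ion density. The collision operator is
\[
\cC[g,h]=\nabla_p\cdot\big(A[h]\nabla_pg+b[h]g\big),\quad A[h]=\int\Phi(p,q)h(q)\ud q,\quad b[h]=-\int\Phi(p,q)\nabla h(q)\ud q,
\]
where, with $\cosh\rho=p^0q^0-p\cdot q$,
\begin{equation}\label{kernel}
\Phi(p,q)=\frac{\cosh^2\rho}{p^0q^0\sinh^3\rho}\Big\{\sinh^2\rho\,I_3-p\otimes p-q\otimes q+\cosh\rho\,(p\otimes q+q\otimes p)\Big\}.
\end{equation}

The collision invariants are $\psi=(1,p,p^0)$, and the equilibria are the Maxwellians
\[
\m=\frac{n}{4\pi TK_2(1/T)}\exp\Big\{\frac{u\cdot p-u^0p^0}{T}\Big\},\qquad n,T>0,\quad u^0=\sqrt{1+|u|^2},
\]
where $K_j$ denotes the modified Bessel function. The map $(n,u,T)\mapsto U=\int\psi\m\ud p$ is a diffeomorphism onto an open set $\cO\subset\R^5$, and we write $\m=\m[U]$. With pressure $P=nT$ and enthalpy $\fh=K_3(1/T)/K_2(1/T)$, the relativistic Euler-Maxwell system for $V=(U,E,B)$ is
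\begin{equation}\label{rem}
\begin{cases}
\p_t(nu^0)+\nabla_x\cdot(nu)=0,\\
\p_t(n\fh u^0u)+\nabla_x\cdot(n\fh\, u\otimes u)+\nabla_xP+n(u^0E+u\times B)=0,\\
\p_t\big(n\fh(u^0)^2-P\big)+\nabla_x\cdot(n\fh u^0u)+nu\cdot E=0,\\
\p_tE-\nabla_x\times B=4\pi nu,\qquad\p_tB+\nabla_x\times E=0.
\end{cases}
\end{equation}
Fix $\bar T>0$. Let $\bar V=(\bar U,0,0)$ be the constant state with $(n,u,T)=(\bar n,0,\bar T)$, and let $\bar\m=\m[\bar U]$. The following result supplies examples for our main theorem and is not used in its proof.

\begin{theorem}[Theorem 2.2 of \cite{GIP}]\label{thm:gip}
Consider data for \eqref{rem} which obey the Gauss laws, have constant specific entropy, satisfy $B=\nabla_x\times(\fh u)$, and are sufficiently close to $\bar V$ in a suitable high-order weighted norm. Then the solution $V_0$ is global, and with $\beta_0=101/100$,
\begin{equation}\label{decay}
\|V_0(t)-\bar V\|_{W^{1,\infty}}\le C(1+t)^{-\beta_0}.
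\end{equation}
\end{theorem}

Ouyang-Wu-Xiao \cite[Theorem 1.2]{OWX} derived these small flows from \eqref{vml} for $0\le t\le\e^{-1/3}$. Their kinetic data are given by a truncated Hilbert series, and in particular lie within $O(\e)$ of a local Maxwellian. We remove the smallness and the preparation of the data, and we determine the exact time scale.

For $\lambda>0$ let $X=X_\lambda=\{g:e^{\lambda p^0}g\in L^2(\R^3_p)\}$. We abbreviate $H^s(\R^3_x;X)$ to $H^sX$, and $H^\infty=\bigcap_sH^s$. Our data are independent of $\e$, satisfy \eqref{gauss}, and for some $\lambda>0$,
\begin{equation}\label{data}
F_\ini\ge0,\qquad\int F_\ini(x,p)\ud p>0\ \text{ for all }x,\qquad F_\ini-\bar\m\in H^\infty X,\qquad E_\ini,B_\ini\in H^\infty.
\end{equation}
The moments $\int\psi F_\ini\ud p$ then lie in $\cO$ (this classical fact also follows from Proposition \ref{prop:hom}). Let $V_0=(U_0,E_0,B_0)$ be the smooth solution of the symmetrizable hyperbolic system \eqref{rem} with data $(\int\psi F_\ini\ud p,E_\ini,B_\ini)$, and let $[0,t_*)$ be its maximal interval of existence \cite{Majda}. We consider two situations.
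\begin{itemize}
\item[(A)] The time $\bar t<t_*$ is fixed.
\item[(B)] $V_0(0)-\bar V$ is a Schwartz function, $t_*=\infty$, and \eqref{decay} holds for some $C$ and some $\beta_0>1$. In this case $\bar t=c_0/\e$, where $c_0>0$ is a constant depending only on the data and on $\lambda$.
\end{itemize}
Let $\cK\subset\cO$ be the closure of the range of $U_0$, over $[0,\bar t]$ in case (A) and over $[0,\infty)$ in case (B). It is compact. We call $\lambda$ \emph{admissible} for $\cK$ if
\begin{equation}\label{adm}
\lambda<\min_{\cK}\frac{u^0-|u|}{T},\qquad \limsup_{|p|\to\infty}\ \sup_{U\in\cK}\big(\lambda A[\m]\hp-b[\m]\big)\cdot\hp<0 .
\end{equation}
Every small $\lambda$ is admissible (Lemma \ref{lem:adm}), and \eqref{data} persists when $\lambda$ is decreased. So admissibility places no restriction on the data.

\begin{theorem}\label{thm:main}
Assume \eqref{data} and either \textup{(A)} or \textup{(B)}, and let $\lambda$ be admissible for $\cK$. There are Hilbert coefficients $(F_j,E_j,B_j)(t)$ with $F_0=\m[U_0]$, and layer coefficients $(\tilde F_j,\tilde E_j,\tilde B_j)(\tau)$ which decay exponentially in $\tau$ and satisfy $\tilde E_0=\tilde B_0=0$, with the following property.

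For all integers $k\ge0$ and $s\ge2$ there are $\e_0,C>0$ such that, for $0<\e\le\e_0$, the system \eqref{vml} with data $(F_\ini,E_\ini,B_\ini)$ has a unique solution with
\[
F^\e-\bar\m\in C([0,\bar t];H^sX),\qquad\nabla_p(F^\e-\bar\m)\in L^2(0,\bar t;H^sX),\qquad E^\e,B^\e\in C([0,\bar t];H^s).
\]
It satisfies $F^\e\ge0$ and, for $0\le t\le\bar t$,
\begin{equation}\label{mainest}
\Big\|(F^\e,E^\e,B^\e)(t)-\sum_{j=0}^k\e^j\Big\{(F_j,E_j,B_j)(t)+(\tilde F_j,\tilde E_j,\tilde B_j)\Big(\frac t\e\Big)\Big\}\Big\|_{H^sX\times H^s\times H^s}\le C\big(\e(1+t)\big)^{k+1}.
\end{equation}
In case \textup{(B)}, unless $V_0\equiv\bar V$, there are $c,t_0>0$ independent of $\e$ such that
\begin{equation}\label{lower}
\big\|(F^\e-\m[U_0],\,E^\e-E_0,\,B^\e-B_0)(t)\big\|_{L^2X\times L^2\times L^2}\ge c\,\e t\qquad\text{for }t_0\le t\le c_0/\e .
\end{equation}
\end{theorem}

Thus, for a non-constant flow in case (B), the Euler-Maxwell limit holds in $H^sX\times H^s\times H^s$ uniformly on $[1,t_\e]$ \emph{if and only if} $\e t_\e\to0$.

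\begin{remark}
Case (B) contains all flows of Theorem \ref{thm:gip} with Schwartz data, and it involves no smallness. It constrains only the fields and five moments of $F_\ini$, so the kinetic datum may be far from equilibrium.
\end{remark}

\begin{remark}
Any $\lambda\in(1/(2\bar T),1/\bar T)$ is admissible for flows close enough to $\bar V$. For such $\lambda$ the norm of $H^2X$ dominates the norm $\|\m^{-1/2}\,\cdot\,\|_{H^2_xL^2_p}$ used in \cite{OWX}. If $F_\ini$ is a local Maxwellian, then $\tilde F_0=0$. One may also add $\e(F',E',B')$ to the data, with $(F',E',B')$ in a bounded subset of $H^\infty X\times H^\infty\times H^\infty$, provided that non-negativity and \eqref{gauss} are kept. This changes only the first-order matching condition in \eqref{match}. On the other hand, we assume $C^\infty$ regularity in $x$, whereas the remainder in \cite{OWX} is only in $H^2$. We make no claim for $t>c_0/\e$.
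\end{remark}

\subsection{Relativistic Landau Equation}

Dropping the fields from \eqref{vml} gives the relativistic Landau equation
\begin{equation}\label{lan}
\p_tF^\e+\hp\cdot\nabla_xF^\e=\e^{-1}\cC[F^\e,F^\e].
\end{equation}
The corresponding fluid model is the relativistic Euler system, namely the first three lines of \eqref{rem} without $E$ and $B$. In \cite[Theorem 1.4]{OWX} the limit is proved for small flows and well-prepared data, on a restricted time interval.

\begin{theorem}\label{thm:lan}
Let $F_\ini$ satisfy \eqref{data}, and let $U_0$ be the smooth relativistic Euler flow with the same initial moments. Let $\bar t$ be any time smaller than its lifespan, and let $\lambda$ be admissible for the closure of its range on $[0,\bar t]$. Then the conclusions of Theorem \ref{thm:main} in case \textup{(A)} hold for \eqref{lan}, with the fields omitted.
\end{theorem}

\subsection{Background and Literature}

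The compressible Euler limit of the Boltzmann equation was proved by Nishida \cite{Nishida} for analytic data and by Caflisch \cite{Caflisch} through a truncated Hilbert expansion; see also Guo-Jang-Jiang \cite{GJJ}. Initial layers go back to Grad \cite{Grad}. Lachowicz \cite{Lachowicz} incorporated them into Caflisch's construction for data whose non-equilibrium part is small. Speck-Strain \cite{SS} treated the relativistic Boltzmann equation.

For plasmas, dispersion produces global fluid solutions, and one can ask how long they describe the kinetic flow. Guo-Jang \cite{GJ} reached times $\e^{-m}$ with $m<1/2$ for the Vlasov-Poisson-Boltzmann system. Euler-Maxwell limits on growing time intervals were obtained by Guo-Xiao \cite{GX} for the relativistic Vlasov-Maxwell-Boltzmann system and by Duan-Yang-Yu \cite{DYY} for its classical counterpart. Wang-Xiong-Zhang \cite{WXZ} combine the hydrodynamic and Newtonian limits. For Landau collisions, the closest works are \cite{OWX} and the non-relativistic result of Lei-Liu-Xiao-Zhao \cite{LLXZ}. Both concern small flows, well-prepared data and $t\le\e^{-1/3}$.

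The linearized relativistic Landau operator was studied by Lemou \cite{Lemou} and Strain-Guo \cite{SG}. For large data, Strain-Taskovi\'c \cite{ST} extended the entropy dissipation estimate of Desvillettes \cite{Desvillettes} and constructed spatially homogeneous weak solutions. Strain-Wang \cite{SW} proved uniqueness of bounded homogeneous solutions, and Henderson-Snelson-Tarfulea-Taskovi\'c \cite{HSTT} obtained conditional regularity in the inhomogeneous case. For the classical homogeneous Landau equation, Guillen-Silvestre \cite{GS} excluded blow-up by showing that the Fisher information decreases. Our treatment of the initial layer adapts their method.

On the fluid side we use normal forms (Shatah \cite{Shatah}) and space-time resonances (Germain-Masmoudi-Shatah \cite{GMS}; see Germain-Masmoudi \cite{GM} for the Euler-Maxwell system). We also use rotation vector fields, as in Deng-Ionescu-Pausader \cite{DIP}. The separation of a dispersive flow from a vorticity of size $\e$ is inspired by Ionescu-Lie \cite{IL} and by the work of Rousset-Sun \cite{RS} on the Navier-Stokes-Poisson system.

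\section{Formulation and Discussion}

\subsection{Hilbert Expansion for the Relativistic Vlasov-Maxwell-Landau System}

\subsubsection{Notation and Convention}

Single bars denote norms in $p$. Double bars denote norms involving $x$, and $\|\cdot\|$ is the $L^2$ norm. For $j\ge-1$ put $X^j=\{g:e^{\lambda p^0}g\in H^j(\R^3_p)\}$, and let $X^j_\perp$ be the subspace on which $\int\psi g\ud p=0$. Set
\[
[h]=|(p^0)^4h|_{L^2},\qquad \cL_fg=\cC[g,f]+\cC[f,g],\qquad\cL_U=\cL_{\m[U]}.
\]
Then $\int\psi\,\cL_fg\ud p=0$. For a weight $w$ we write $|\phi|_{L^2(w)}^2=\int w\phi^2$ and $|\phi|_{H^1(w)}^2=\int w(\phi^2+|\nabla\phi|^2)$. The parabolic spaces are
\[
\Y(I)=L^2(I;X^1)\cap H^1(I;X^{-1})\subset C(\bar I;X),\qquad\Y_\sigma=\{g:e^{\sigma\tau}g\in\Y(0,\infty)\}.
\]
We fix a compact neighborhood $\cK'\subset\cO$ of $\cK$ for which $\lambda$ is still admissible. Constants implied by $\ls$ never depend on $\e$ or $t$.

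\subsubsection{Interior Expansion}

We first sum the interior expansion in Chapman-Enskog form. Let $\cT=\hp\cdot\nabla_x-(E+\hp\times B)\cdot\nabla_p$ and $\cG_0(V)=\m[U]$. Define $\cN_j(V)\in\R^{11}$ for $j\ge0$, and $\cG_k(V)\in X^1_\perp$ for $k\ge1$, by
\begin{gather}
\cN_j=\Big(-\int\psi\,\cT\cG_j\ud p,\ \ 4\pi\int\hp\,\cG_j\ud p+\delta_{j0}\nabla_x\times B,\ \ -\delta_{j0}\nabla_x\times E\Big),\label{Nj}\\
\sum_{i+j=k}\cC[\cG_i,\cG_j]=\cT\cG_{k-1}+\sum_{i+j=k-1}D\cG_i(V)\cN_j .\label{Gk}
\end{gather}
Here $D\cG_i$ is the linearization of the differential expression $\cG_i$. By \eqref{Nj}, the right side of \eqref{Gk} has zero moments. Since $\cL_U:X^1_\perp\to X^{-1}_\perp$ is invertible for $U\in\cK'$ (Lemma \ref{lem:coer}), \eqref{Gk} determines $\cG_k$.

By induction, $\cG_j$ and $\cN_j$ are polynomials in the $x$-derivatives of $V$, with coefficients smooth in $V$. Their monomials contain at most $j$ and $j+1$ derivatives in total, respectively. Except for $\cG_0$, they vanish at $\bar V$. The system \eqref{rem} is $\p_tV=\cN_0(V)$, and every $\cN_j$ preserves the Gauss laws.

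Let $V=\sum\e^kV_k$ be a formal solution of $\p_tV=\sum\e^j\cN_j(V)$. For $k\ge1$, the coefficient $V_k=(U_k,E_k,B_k)$ solves the linearization of \eqref{rem} at $V_0$, with a source determined by $V_0,\dots,V_{k-1}$. The Hilbert coefficients $F_k$ are defined by $\sum\e^kF_k=\sum\e^j\cG_j(V)$, so that $\int\psi F_k\ud p=U_k$. The series $(F,E,B)=\sum\e^k(F_k,E_k,B_k)$ solves \eqref{vml} formally. Only the initial values $V_k(0)$ remain to be chosen.

\subsubsection{Initial Layer}

Put $\tau=t/\e$. The layer $(\tilde F,\tilde E,\tilde B)=\sum\e^k(\tilde F_k,\tilde E_k,\tilde B_k)(\tau)$ is required to solve, formally,
\begin{equation}\label{layer}
\begin{cases}
\p_\tau\tilde F-\cL_F\tilde F-\cC[\tilde F,\tilde F]=-\e\cT\tilde F+\e(\tilde E+\hp\times\tilde B)\cdot\nabla_p(F+\tilde F),\\
\p_\tau\tilde E=\e\nabla_x\times\tilde B+4\pi\e\int\hp\tilde F\ud p,\qquad\p_\tau\tilde B=-\e\nabla_x\times\tilde E.
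\end{cases}
\end{equation}
Here the interior series is evaluated at $t=\e\tau$ and expanded in $\e$. We take $\tilde E_0=\tilde B_0=0$ and impose
\begin{equation}\label{match}
F_0(0)+\tilde F_0(0)=F_\ini,\qquad(F_k,E_k,B_k)(0)+(\tilde F_k,\tilde E_k,\tilde B_k)(0)=0\quad(k\ge1).
\end{equation}

\subsubsection{Key Propositions}

Theorem \ref{thm:main} follows from three propositions, all stated under its hypotheses.

\begin{proposition}\label{prop:layer}
There is $\sigma>0$ such that \eqref{layer}--\eqref{match} can be solved to all orders with $\tilde F_k\in H^\infty(\R^3_x;\Y_\sigma)$ and $e^{\sigma\tau}(\tilde E_k,\tilde B_k)\in H^\infty(\R^3_x;H^1(0,\infty))$. For $k\geq 1$, the resulting $V_k(0)$ belongs to $H^\infty$ and satisfies the homogeneous Gauss laws.
\end{proposition}

Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Let $J=\chi(\e\Delta_x^2)$, a cutoff to frequencies $|\xi|\ls\e^{-1/4}$. As an operator on $H^\infty$, it is smooth in $\e\ge0$, and $J-1$ vanishes to infinite order at $\e=0$. Given $K\ge2$, let $V^I=(U^I,E^I,B^I)=\bar V+v$ solve
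\begin{equation}\label{ce}
\p_tv=\cN_0(\bar V+v)+\sum_{j=1}^K\e^jJ\cN_j(\bar V+Jv),\qquad V^I(0)=\sum_{k=0}^K\e^kV_k(0).
\end{equation}
Up to order $K$, the Taylor coefficients of $V^I$ at $\e=0$ are the $V_k$.

\begin{proposition}\label{prop:int}
The constant $c_0$ can be chosen independently of $K$ so that, for small $\e$, the solution of \eqref{ce} exists on $[0,\bar t]$, has $U^I\in\cK'$, and satisfies for all $k,s\ge0$
\begin{equation}\label{intest}
\|\p_\e^kv(t)\|_{H^s}\ls(1+t)^k,\qquad\int_0^{\bar t}(1+t)\|v(t)\|^2_{W^{s,\infty}}\ud t\ls1.
\end{equation}
In case \textup{(B)}, unless $V_0\equiv\bar V$, we also have $\|V^I(t)-V_0(t)\|\ge c\e t$ for $t_0\le t\le\bar t$.
\end{proposition}

With $F^I=\sum_{j\le K}\e^j\cG_j(V^I)$, our approximate solution is
\[
(F^a,E^a,B^a)=(F^I,E^I,B^I)+\sum_{k\le K}\e^k(\tilde F_k,\tilde E_k,\tilde B_k)(t/\e).
\]
Let $\cT^a$ be the operator $\cT$ with the fields $E^a,B^a$. The linearized system for $R=(F_R,E_R,B_R)$ is
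\begin{equation}\label{lin}
\begin{cases}
(\p_t+\cT^a)F_R-(E_R+\hp\times B_R)\cdot\nabla_pF^a=\e^{-1}\cL_{F^a}F_R+S_1,\\
\p_tE_R-\nabla_x\times B_R=4\pi\int\hp F_R\ud p+S_2,\qquad\p_tB_R+\nabla_x\times E_R=S_3.
\end{cases}
\end{equation}
With time norms taken over $[0,\bar t]$, set
\[
\tn{R}_s=\|F_R\|_{L^\infty_tH^sX\cap L^2_tH^sX^1}+\|(E_R,B_R)\|_{L^\infty_tH^s},\qquad\tn{S}'_s=\|S_1\|_{L^2_tH^sX^{-1}}+\|(S_2,S_3)\|_{L^2_tH^s}.
\]

\begin{proposition}\label{prop:lin}
For each $s\geq0$ there is $N_s$, independent of $K$, such that for $\e\le\e_0(K,s)$ the system \eqref{lin} is well posed and
\[
\tn{R}_s\le\e^{-N_s}\big(\|R(0)\|_{H^sX\times H^s\times H^s}+\tn{S}'_s\big).
\]
\end{proposition}

\subsection{Technical Overview}

The leading layer solves the spatially homogeneous relativistic Landau equation with large data, so we must show that this equation does not blow up and relaxes exponentially. We measure the Fisher information in the hyperbolic metric of the mass shell. In this metric the most singular terms have the same structure as in \cite{GS}. The remaining terms are controlled by the entropy dissipation.

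The usual remainder estimate takes place in $L^2(\m^{-1})$. General data do not belong to this space, and differentiating $\m$ loses a power of $p^0$. We use instead the weight
\[
\Big(\m+\frac{\e}{1+t}\,e^{-2\lambda'p^0}\Big)^{-1}
\]
with a small $\lambda'>0$. This combines Caflisch's decomposition \cite{Caflisch} (see also \cite{GMM}) into a single energy. Its growth rate is essentially $C/(1+t)$, which costs only a fixed power of $\e$ up to time $1/\e$.

For long times, the problem is to bound $\int\|v\|_{W^{1,\infty}}\ud t$. We show that \eqref{decay} forces $V_0$ to scatter at a rate strictly better than $t^{-1/2}$. The dispersive part of $V^I-V_0$ then comes from damping the scattered wave, up to an error $\e^{\gamma'}$ with $\gamma'>1/2$. By a Strichartz estimate, this error is harmless up to time $1/\e$. The vorticity and the entropy are of size $\e$ and are estimated separately.

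Section \ref{sec:pre} collects estimates for the collision operator. Sections \ref{sec:layer}, \ref{sec:lin} and \ref{sec:macro} prove Propositions \ref{prop:layer}, \ref{prop:lin} and \ref{prop:int}, respectively. The theorems are deduced in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

We identify $p$ with the four-vector $(p^0,p)$. With the Minkowski product $\langle\cdot,\cdot\rangle$, the mass shell is the hyperbolic space $\mathbb H$. Its inverse metric is $g^{ij}=\delta_{ij}+p_ip_j$, its volume form is $\mathrm{d}p/p^0$, and its distance is $\rho$. A unit tangent vector $e$ at $p$ has $e^0=\hp\cdot e$, and both $|e^0|$ and the length of its spatial part are at most $p^0$.

For $p\neq q$, let $e_1,e_2$ be an orthonormal basis of the Minkowski complement of $p$ and $q$. Let $\sn_p=(p\cosh\rho-q)/\sinh\rho$ be the unit tangent at $p$ pointing away from $q$, define $\sn_q$ symmetrically, and put $\kappa=\cosh^2\rho/\sinh\rho$. Taking spatial components, we have (compare \cite{ST})
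\begin{equation}\label{geom}
\Phi=\frac{\kappa}{p^0q^0}\sum_{a=1}^2e_a\otimes e_a,\qquad\nabla_q\cdot\Phi=\frac{2\coth^2\rho}{p^0q^0}\,\sn_p.
\end{equation}
Indeed, the bracket in \eqref{kernel} is the spatial part of $\sinh^2\rho$ times the projection onto $\mathrm{span}(e_1,e_2)$. The projection of a constant vector $a$ is $a+\langle a,q\rangle q-\langle a,\sn_q\rangle\sn_q$. Its hyperbolic divergence in $q$ is $2\langle a,q-\sn_q\coth\rho\rangle=2\langle a,\sn_p\rangle/\sinh\rho$.

Since $|p-q|(p^0q^0)^{-1/2}\le\sinh\rho\le2p^0q^0$, it follows that
\begin{equation}\label{upper}
\frac{\kappa}{p^0q^0}\le2+\frac1{|p-q|},\qquad|\Phi|\ls(q^0)^2\Big(1+\frac1{|p-q|}\Big),\qquad|\nabla_q\cdot\Phi|\ls q^0\Big(1+\frac1{|p-q|^2}\Big).
\end{equation}
The spatial parts of $e_1,e_2$ span the plane $(\hp-\hq)^\perp$, and the Minkowski length on this plane is at most the Euclidean length. As $\kappa\ge\cosh\rho\ge p^0/(2q^0)$, we obtain
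\begin{equation}\label{below}
\Phi\xi\cdot\xi\ge\frac{|\xi\times(\hp-\hq)|^2}{8(q^0)^2}.
\end{equation}
We shall also use the following fact about vector fields $\xi(p)$:
\begin{equation}\label{rigid}
(\xi(p)-\xi(q))\times(\hp-\hq)=0\ \text{ a.e.}\quad\Longrightarrow\quad\xi(p)=a+a'\hp\ \text{ with }a\in\R^3,\ a'\in\R.
\end{equation}
To see it, write $\xi(p)-\xi(q)=c(p,q)(\hp-\hq)$. The three coefficients attached to a non-degenerate triangle coincide, so $c$ is constant.

\begin{lemma}\label{lem:coef}
\textup{(a)} We have $|A[h]|_{L^\infty}+|b[h]|_{L^6+L^\infty}\ls[h]$. For $|\alpha|=j$,
\[
|\p^\alpha A[h]|_{L^\infty}+|\p^\alpha b[h]|_{L^6+L^\infty}\ls|h|_{X^j},\qquad|(p^0)^j\p^\alpha b[h]|_{L^\infty}\ls|h|_{X^{j+1}}.
\]
\textup{(b)} We have $|\cC[g,h]|_{X^{-1}}\ls[h]\,|g|_{X^1}$. If $A[h]\ge c>0$, then
\[
(\cC[g,h],g)_X\le-\tfrac c2|g|_{X^1}^2+C(c,[h])|g|_X^2 .
\]
Both estimates remain true if $e^{\lambda p^0}$ is replaced by a weight $w$ with $|\nabla w|\ls w$.

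\noindent\textup{(c)} Let $f\ge0$. There are $d,c>0$, depending only on a positive lower bound for $\int f$ and on upper bounds for $\int p^0f$ and $\int f\log f$, such that $\int_{\rho\ge d}\Phi(p,q)f(q)\ud q\ge cI_3$ for all $p$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{upper}, the identity $b[h]=\int(\nabla_q\cdot\Phi)h\ud q$, and the Hardy-Littlewood-Sobolev inequality. For derivatives we use the boosts $p^0\p_i$, in the spirit of \cite{SG}. Extend $A$ and $b$ by the time components in \eqref{geom}, which obey the same bounds. Then $p^0A[h]$ and $p^0b[h]$ are Lorentz covariant. Hence $p^0\p_i(p^0A[h])$ equals $p^0A[q^0\p_ih]$ plus a constant linear combination of the components of $p^0A[h]$, and likewise for $b$. Iterating this, and using $b^i[h]=-A^{ij}[\p_jh]$ for the last bound, gives (a).

Part (b) follows from (a), an integration by parts, and $|g|_{L^3}^2\ls|g|_{L^2}|g|_{H^1}$.

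For (c), choose $R$ so that half of the mass lies in $\{|q|\le R\}$. For $|\xi|=1$, the subset of this ball on which $\rho\le d$ or $|\xi\times(\hp-\hq)|\le d$ has measure at most $C_Rd^2$. By the entropy bound, it carries at most a quarter of the mass when $d$ is small. Now apply \eqref{below}.
\end{proof}

\begin{lemma}\label{lem:adm}
Let $\cK\subset\cO$ be compact. All small $\lambda$ are admissible for $\cK$. Admissibility persists when $\lambda$ is decreased or $\cK$ is slightly enlarged. Every $\lambda<1/\bar T$ is admissible for $\{\bar U\}$.
\end{lemma}

\begin{proof}
By \eqref{geom} and \eqref{upper}, $b[\m]\cdot\hp\to2\int\m\ud q/q^0>0$ as $|p|\to\infty$, uniformly on $\cK$. Moreover $A[\m]\ge0$ and $b[\m]$ depend continuously on $U$ in $L^\infty$. This proves the first two claims. Since $\Phi(\hp-\hq)=0$, we have $b[\bar\m]=A[\bar\m]\hp/\bar T$. Together with Lemma \ref{lem:coef}(c), this gives the third.
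\end{proof}

\begin{lemma}\label{lem:coer}
Let $\lambda$ be admissible for a compact set $\cK'$. Choose $0<\lambda'\le\lambda$ so small that $\mu=e^{-2\lambda'p^0}$ satisfies $\m[U]\ls\mu^2$ on $\cK'$. The following statements hold uniformly for $U\in\cK'$.

\noindent\textup{(a)} For some ball $B_R$, we have $(\cL_Ug,g)_X\le-c|g|^2_{X^1}+C|g|^2_{L^2(B_R)}$.

\noindent\textup{(b)} Let $\phi^\perp$ be the component of $\phi$ orthogonal to $\psi$ in $L^2(\m)$. For $0<\delta\le1$ and $\cM=\m+\delta\mu$,
\[
\int\phi\,\cL_U(\cM\phi)\ud p\le-c\big(|\phi^\perp|^2_{H^1(\m)}+\delta|\phi|^2_{H^1(\mu)}\big)+C\delta|\phi|^2_{L^2(\m)}.
\]
\textup{(c)} There is a weight $w_U\approx e^{2\lambda p^0}$, with $|\nabla w_U|\ls w_U$, such that $\int w_U\,g\,\cL_Ug\le-c|g|_{X^1}^2$ on $X^1_\perp$. The map $\cL_U:X^1_\perp\to X^{-1}_\perp$ is an isomorphism and is smooth in $U$.
\end{lemma}

\begin{proof}
(a) With $g_*=e^{\lambda p^0}g$, $A=A[\m]$ and $b=b[\m]$,
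\[
(\cC[g,\m],g)_X=-\int A\nabla g_*\cdot\nabla g_*+\int\Big\{\lambda(\lambda A\hp-b)\cdot\hp+\tfrac12\nabla\cdot b\Big\}g_*^2 .
\]
We have $A\ge c$. By \eqref{adm} and Lemma \ref{lem:coef}(a), the bracket is bounded, and is at most $-c$ outside a ball. Finally, $|\cC[\m,g]|_{X^{-1}}\ls[g]\le o(1)|g|_X+C_R|g|_{L^2(B_R)}$ as $R\to\infty$.

(b) Put $\xi=\nabla\phi$. By symmetrization and \eqref{below},
\[
-\int\phi\,\cL_U(\m\phi)\ge\frac1{16}\iint\frac{\m(p)\m(q)}{(q^0)^2}\big|(\xi(p)-\xi(q))\times(\hp-\hq)\big|^2\ud p\ud q .
\]
Regard the right side as a quadratic form in $\m^{1/2}\xi\in L^2(\R^3;\R^3)$. It is given by a uniformly positive multiplication operator plus an operator of finite rank, and it is norm continuous in $U$. By \eqref{rigid}, its kernel is four-dimensional and corresponds to the gradients of collision invariants. So it has a uniform spectral gap. The log-concave measures $\m\ud p$ satisfy a Poincar\'e inequality whose constant is controlled by their variance \cite{Bobkov}. Hence $\int\phi\,\cL_U(\m\phi)\le-c|\phi^\perp|^2_{H^1(\m)}$. To this we add $\delta$ times the inequality (a), taken with $\lambda'$ in place of $\lambda$ and $g=\mu\phi$.

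(c) If $g=\cM\phi$ has zero moments, then $\int\psi\m\phi=-\delta\int\psi\mu\phi$, so $|\phi-\phi^\perp|_{L^2(\m)}\ls\delta|\phi|_{L^2(\mu)}$. For a small fixed $\delta$, (b) therefore gives $\int\cM^{-1}g\,\cL_Ug\le-c|g|^2_{L^2(B_R)}$. By (a), we may take $w_U=e^{2\lambda p^0}+C'\cM^{-1}$ with $C'$ large. Given $S\in X^{-1}_\perp$, the Lax-Milgram theorem yields $g\in X^1_\perp$ with $\cL_Ug-S=w_U^{-1}a\cdot\psi$ for some $a\in\R^5$. Taking moments shows that $a=0$. Smoothness follows from that of $U\mapsto\m[U]\in X^1$.
\end{proof}

\section{The Initial Layer}\label{sec:layer}

\subsection{Fisher Information}

Let $r=\rho/2$ and let $m\in\mathbb H$ be the midpoint of $p$ and $q$. For a unit tangent vector $\omega$ at $m$,
\[
p,\,q=m\cosh r\pm\omega\sinh r,\qquad \sn_p,\,\sn_q=m\sinh r\pm\omega\cosh r .
\]
Put $W=p^0q^0$ and $\alpha(r)=\kappa/\sinh^2r\geq2$. By Lorentz invariance, $\mathrm{d}p\ud q/W$ is a function of $r$ times $\mathrm{d}r\ud\omega\ud m/m^0$. Moving $\omega$ in the direction $e_a$ moves $(p,q)$ with velocity $(e_a,-e_a)\sinh r$. Therefore \eqref{geom} gives, with $F=f(p)f(q)$,
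\begin{equation}\label{weak}
\int\varphi\,\cC[f,f]\ud p=\frac12\iint\big(\varphi(p)+\varphi(q)\big)H\ud p\ud q,\qquad H=\frac\alpha W\Delta_\omega F .
\end{equation}
We need the following inequality of Guillen-Silvestre \cite{GS}; see also \cite[Theorem 1.1]{Ji}, where the constant is improved. If $F=e^z$ is smooth and even on $\mathbb S^2$, then
\begin{equation}\label{gs}
\int_{\mathbb S^2}F\,\Gamma_2\ge\frac{19}4\int_{\mathbb S^2}F|\nabla z|^2,\qquad\Gamma_2=|\nabla^2z|^2+|\nabla z|^2 .
\end{equation}
The hyperbolic Fisher information and its variational derivative are
\[
\sI(f)=\int\frac{|\nabla f|^2+(p\cdot\nabla f)^2}{f}\ud p,\qquad\varphi_f=-2\p_i(g^{ij}\p_j\log f)-g^{ij}\p_i\log f\,\p_j\log f .
\]

\begin{lemma}\label{lem:fisher}
Let $f>0$ be smooth and exponentially decaying, with each derivative bounded by a multiple of $f$. Then, with an absolute constant $C$,
\[
\int\varphi_f\,\cC[f,f]\ud p\le C\big(|f|_{L^1}+|f|_{L^3}\big)\sI(f).
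\]
\end{lemma}

\begin{proof}
In this proof $\nabla$ and $\Delta$ act on $\omega$, and $\int$ denotes integration in $\omega$ at fixed $(m,r)$. Put $z=\log F$ and $w=\log W$.

\step{Step 1: Splitting of the metric.}
Let $\mathsf e_1,\mathsf e_2,\mathsf e_3$ be an orthonormal frame of $\mathbb H$, and let $\omega_i=\langle\omega,\mathsf e_i\rangle$. Let $H_i$ be the vector field which moves $m$ along $\mathsf e_i$ and transports $\omega$ in parallel, so that $H_im=\mathsf e_i$ and $H_i\omega=\omega_im$. Parallel transport is an isometry, so $[H_i,\Delta]=0$. The fields $\p_r$, $\omega_iH_i$ and $\langle e_a,\mathsf e_i\rangle H_i$ move $(p,q)$ with velocities $(\sn_p,\sn_q)$, $(\sn_p,-\sn_q)$ and $(e_a,e_a)\cosh r$. Set
\[
Z_0=\p_r,\qquad Z_i=\frac{H_i}{\cosh r}\quad(i=1,2,3),\qquad Z_4=\tanh r\,\omega_iH_i,\qquad y_j=Z_jz .
\]
Then twice the squared length of the gradient of $z$ in $\mathbb H\times\mathbb H$ equals
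\[
Y^2:=\sum_{j=0}^4y_j^2+\frac{|\nabla z|^2}{\sinh^2r}.
\]
The function $F$ is smooth and even in $r\omega$. So near $r=0$ the function $H$ is $O(r^{-1})$ and its gradient is $O(r^{-2})$, and we may integrate by parts in \eqref{weak} with $\varphi=\varphi_f$. The contribution of each sphere is $\frac\alpha4\sum_{j=0}^5T_j$, where
\[
T_j=\int\frac W\alpha\big(2y_jZ_jH-y_j^2H\big)\quad(j\le4),\qquad T_5=\frac1{\sinh^2r}\int\frac W\alpha\big(2\nabla z\cdot\nabla H-|\nabla z|^2H\big).
\]
By the first bound in \eqref{upper}, it suffices to prove that $\sum T_j\le C\Theta$, where $\Theta=\sinh^2r\int FY^2$.

\step{Step 2: The weight.}
We claim that
\begin{equation}\label{wbounds}
|Z_jw|\le C,\qquad|\nabla w|+|\nabla Z_jw|\le C\sinh r,\qquad\nabla^2w\le2\sinh^2r .
\end{equation}
The function $\log p^0$ is $1$-Lipschitz on $\mathbb H$. This gives the bounds on $Z_jw$ and $\nabla w$, as well as $e^{-2r}\le p^0/q^0\le e^{2r}$ and $m^0\le e^r\min(p^0,q^0)$. For a unit vector $e\in\mathrm{span}(e_1,e_2)$,
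\[
\nabla_eZ_jw=\frac{\nabla_eZ_jp^0}{p^0}+\frac{\nabla_eZ_jq^0}{q^0}+O(\sinh r).
\]
Here $\nabla_eZ_jp=-\nabla_eZ_jq$ equals $e\cosh r$ for $j=0$, equals $\langle e,\mathsf e_j\rangle m\tanh r$ for $1\le j\le3$, and equals $e\sinh r$ for $j=4$. The required bound is immediate for $j\geq1$. For $j=0$ it follows from $|e^0|\,|1/p^0-1/q^0|\le1-e^{-2r}$. Finally, $\nabla^2p^0=-\nabla^2q^0=\frac12(q^0-p^0)\mathrm{Id}$, so $\nabla^2w\le(p^0-q^0)^2/(2W)\le2\sinh^2r$.

\step{Step 3: Estimates on each sphere.}
For $j\le4$, integration by parts gives
\[
T_j=-2\int F|\nabla y_j|^2+2\int y_j[Z_j,\Delta]F-2\int F\,\nabla z\cdot\nabla\big(y_jZ_j(\log\alpha-w)\big).
\]
By \eqref{wbounds}, the part containing $w$ is at most $\frac12\int F|\nabla y_j|^2+C\Theta$. The commutator vanishes unless $j=4$. In that case, using $\Delta\omega_i=-2\omega_i$,
\[
2\int y_4[Z_4,\Delta]F=-4\int Fy_4^2+4\sinh r\sum_{i=1}^3\int Fy_i\nabla\omega_i\cdot\nabla y_4\le\frac12\int F|\nabla y_4|^2+C\Theta .
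\]
The part containing $\alpha$ occurs only for $j=0$. Since $\alpha'/\alpha=-3\coth r+4\tanh2r-\tanh r$, we have $(\alpha'/\alpha)^2\le9\sinh^{-2}r+25$. Hence
\[
-2\frac{\alpha'}\alpha\int F\nabla z\cdot\nabla y_0\le\frac32\int F|\nabla y_0|^2+\frac6{\sinh^2r}\int F|\nabla z|^2+C\Theta .
\]
By Bochner's formula and \eqref{wbounds},
\[
T_5=\frac2{\sinh^2r}\int F\big\{-\Gamma_2+\nabla^2z(\nabla z,\nabla w)+\nabla^2w(\nabla z,\nabla z)\big\}\le-\frac3{2\sinh^2r}\int F\,\Gamma_2+C\Theta .
\]
We add these estimates and use \eqref{gs}, noting that $\frac32\cdot\frac{19}4>6$.
\end{proof}

\subsection{The Homogeneous Equation}

\begin{proposition}\label{prop:hom}
Let $\lambda>0$ and $0\le f_0\in X$, $f_0\ne0$. The problem $\p_\tau f=\cC[f,f]$, $f(0)=f_0$, has a unique global solution $f\geq0$ which lies in $\Y(I)$ for all bounded intervals $I$. Moreover $U=\int\psi f_0\in\cO$. If $\lambda$ is admissible for a compact set $\cK\ni U$, then $f-\m[U]\in\Y_{\sigma_0}$ for some $\sigma_0=\sigma_0(\cK,\lambda)>0$.
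\end{proposition}

\begin{proof}
\textbf{Step 1: Local theory.}
By Lemma \ref{lem:coef}(b), $f\mapsto(\p_\tau f-\cC[f,f],f(0))$ is a smooth map $\Y(I)\to L^2(I;X^{-1})\times X$. Its derivative is invertible wherever $A[f]\ge c$. This follows from Lions' theorem \cite{LM} and Gronwall's inequality, since $|\cC[f,g]|_{X^{-1}}\ls|f|_{X^1}|g|_X$.

Apply the inverse function theorem at $f^*=e^{\tau\Delta}f_0$, and call its image $(S^*,f_0)$. For small $\tau_0$, the nearby point $(\mathbf 1_{\tau>\tau_0}S^*,f_0)$ is attained. This gives a solution on $[0,\tau_0]$ with $A[f]\geq c$. Testing against the negative part shows that $f\ge0$, and the energy estimate for a difference gives uniqueness. The inverse function theorem also gives continuous dependence on $f_0$. The moments are conserved.

Let $[0,\tau_*)$ be the maximal interval. Suppose that $\tau_*<\infty$, that $[f]$ is bounded, and that $A[f]\ge c$. Then Lemma \ref{lem:coef}(b) gives $f\in\Y(0,\tau_*)$, so the solution can be continued.

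\step{Step 2: Smoothness.}
By Lemma \ref{lem:coef}(a), solutions of the linear equation $\p_\tau g=\cC[g,f]$ satisfy, for $j\ge1$,
\[
\p_\tau|g|^2_{X^j}+c|g|^2_{X^{j+1}}\ls(1+|f|^2_{X^j})|g|^2_{X^j}.
\]
This is justified by mollifying the coefficients and using uniqueness for the linear equation. Thus $f\in L^2_{\rm loc}X^j$ implies $f\in L^\infty_{\rm loc}X^j\cap L^2_{\rm loc}X^{j+1}$ on $(0,\tau_*)$. By induction, $f$ is smooth for $\tau>0$, and all its derivatives are $O(e^{-\lambda p^0})$, locally uniformly in $\tau$. The strong maximum principle gives $f>0$. Taylor's formula and $f\geq0$ give $|\nabla f|^2\ls e^{-\lambda p^0}f$.

\step{Step 3: Entropy dissipation.}
The bounds of Step 2 justify the identity
\[
-\p_\tau\int f\log f=D:=\frac12\iint f(p)f(q)\,\Phi\xi\cdot\xi,\qquad\xi=\nabla\log f(p)-\nabla\log f(q).
\]
The entropy is bounded below in terms of the energy, so $\int_0^{\tau_*}D<\infty$. Also Lemma \ref{lem:coef}(c) applies uniformly in time. Let $0\le\theta(\rho)\le1$ be smooth, zero near $0$, and equal to one for $\rho\ge d$. Inserting $\theta$ in $D$ and expanding the square, we get
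\[
D\ge c\int\frac{|\nabla f|^2}f-\iint f(p)f(q)\,\p_{p_i}\p_{q_j}(\theta\Phi^{ij}).
\]
By \eqref{geom}, $\p_{p_i}\p_{q_j}(\theta\Phi^{ij})=2(\theta\cosh^2\rho)'/(W\sinh^2\rho)$, which is bounded. With the Sobolev inequality we recover the estimate of \cite{ST}:
\begin{equation}\label{L3}
|f|_{L^3}\ls|\nabla\sqrt f|^2_{L^2}\ls1+D .
\end{equation}

\step{Step 4: An exponential moment.}
We have $\Phi\hp\cdot\hp=\kappa W^{-1}\sum(e_a^0)^2$. Besides $|e_a^0|\le\min(p^0,q^0)$, the formula for the projection gives $\sinh^2\rho\sum(e^0_a)^2\le2W\cosh\rho$. Therefore $\Phi\hp\cdot\hp\ls1+\rho^{-1}$. Since $q^0\approx p^0$ when $\rho\le1$,
\[
\int_{1/p^0\le\rho\le1}\frac{f(q)}\rho\ud q\ls\int q^0f\ud q,\qquad\int_{\rho\le1/p^0}\frac{f(q)}\rho\ud q\ls|f|_{L^3}\Big(p^0\int_0^{1/p^0}\rho^{1/2}\ud\rho\Big)^{2/3}\ls|f|_{L^3}.
\]
Thus $A[f]\hp\cdot\hp\ls1+D$.

Let $\varphi=e^{\lambda_1p^0}$ with $0<\lambda_1<\lambda$, and let $y=\int\varphi f$. In \eqref{weak} we move $\Delta_\omega$ onto the test function. Using $\Delta_\omega p^0=q^0-p^0$ and $\alpha\ge2$, we find
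\begin{align*}
y'&=-\frac{\lambda_1}2\iint\frac{\alpha F}W(p^0-q^0)\big(\varphi(p)-\varphi(q)\big)+\lambda_1^2\int\varphi f\,A[f]\hp\cdot\hp\\
&\le-2\lambda_1\iint F\varphi(p)\Big(\frac1{q^0}-\frac1{p^0}\Big)+C\lambda_1^2(1+D)y\ \le\ \big(-c\lambda_1+C\lambda_1^2(1+D)\big)y+C .
\end{align*}
In the last step we used $\int f/q^0\ge(\int f)^2/\int q^0f$. Since $D$ is integrable, $y$ is bounded on $[0,\tau_*)$ once $\lambda_1$ is small.

\step{Step 5: Global existence.}
Lemma \ref{lem:fisher} applies to $f_\delta=f+\delta e^{-\lambda p^0}$. By Step 2,
\[
|\p_\tau f_\delta-\cC[f_\delta,f_\delta]|\ls\delta e^{-\lambda p^0},\qquad|\varphi_{f_\delta}|\ls(p^0)^2e^{-\lambda p^0}/f_\delta .
\]
The integral of the product tends to zero with $\delta$, by dominated convergence. So Gronwall's inequality and \eqref{L3} give, for $0<\tau_0<\tau<\tau_*$,
\[
|f(\tau)|_{L^3}\ls\sI(f(\tau))\le\sI(f(\tau_0))\exp\Big(C\int_{\tau_0}^\tau(1+D)\Big).
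\]
Interpolating with Step 4 bounds $[f]$ on bounded time intervals. By Step 1, $\tau_*=\infty$.

\step{Step 6: Relaxation.}
Choose $\tau_n\to\infty$ with $D(\tau_n)\le1$. By \eqref{L3} and Step 4, a subsequence of $f(\tau_n)$ converges to some $f_\infty\ge0$ in $X_{\lambda_2}$, for every $\lambda_2<\lambda_1/4$. The entropy is continuous on non-negative functions in $X_{\lambda_2}$, and it is monotone along $f$. By continuous dependence, the solution with datum $f_\infty$ has constant entropy. By \eqref{below} and \eqref{rigid}, it is a Maxwellian at time $1$. Hence $U\in\cO$ and $f(\tau_n+1)\to\m[U]$ in $X_{\lambda_2}$.

For any admissible exponent, Lemma \ref{lem:coer}(c) shows that $g=f-\m[U]$ satisfies
\[
\p_\tau\int w_Ug^2\le-(2c-C[g])\,|g|^2_{X^1}.
\]
We use this first with a small $\lambda_2$, starting from $\tau_n+1$, and find that $[g]\to0$. We then use it with $\lambda$.
\end{proof}

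\subsection{Proof of Proposition \ref{prop:layer}}

At order zero, \eqref{layer} says that $f=F_0(0)+\tilde F_0$ solves the homogeneous equation with datum $F_\ini(x,\cdot)$. So $\tilde F_0(x)\in\Y_{\sigma_0}$ for every $x$. After decreasing $\sigma_0$, we claim that for $0<\sigma\le\sigma_0$ the map
\begin{equation}\label{iso}
g\mapsto(\p_\tau g-\cL_fg,\ g(0))
\end{equation}
is an isomorphism from the functions in $\Y_\sigma$ with zero moments onto $e^{-\sigma\tau}L^2(0,\infty;X^{-1}_\perp)\times X_\perp$. On bounded intervals this is Step 1 above. For large $\tau$, the quantity $[\tilde F_0]$ is small, and with $S=\p_\tau g-\cL_fg$, Lemma \ref{lem:coer}(c) gives
\[
\p_\tau\int w_Ug^2+c|g|^2_{X^1}\ls|\tilde F_0|^2_{X^1}|g|_X^2+|S|^2_{X^{-1}}.
\]
The claim follows by Gronwall's inequality.

The map \eqref{iso} is the linearization of the equation for $\tilde F_0$. By the implicit function theorem, $\tilde F_0\in\Y_\sigma$ is a smooth function of the datum near each point of the compact set $\{F_\ini(x,\cdot)\}_x\cup\{\bar\m\}\subset X$. This function vanishes at $\bar\m$. By the chain rule, $\tilde F_0\in H^\infty(\R^3_x;\Y_\sigma)$, and the inverse of \eqref{iso} has bounded $x$-derivatives of all orders.

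Suppose that the layers and the values $V_j(0)$ have been found for $j<k$, with the stated bounds for all $\sigma<\sigma_0$. At order $k$, the first line of \eqref{layer} is
\[
\p_\tau\tilde F_k-\cL_f\tilde F_k=\cL_{\tilde F_0}F_k(0)+S_k,
\]
where $S_k$ is already known. Every term of $S_k$ contains a layer factor, and its interior factors are polynomials in $\tau$. Hence $e^{\sigma\tau}S_k\in H^\infty(\R^3_x;L^2_\tau X^{-1})$ for all $\sigma<\sigma_0$.

Let $\tilde U_k=\int\psi\tilde F_k$ and $\tilde V_k=(\tilde U_k,\tilde E_k,\tilde B_k)$. Then $\p_\tau\tilde V_k$ is known, since the collision terms have zero moments. We integrate it from $\tau=\infty$ and put $V_k(0)=-\tilde V_k(0)$. This determines $F_k$. The difference $\tilde F_k-D\m[U_0(0)]\tilde U_k$ is then obtained by inverting \eqref{iso}, because its source and the initial value dictated by \eqref{match} have zero moments. Finally, \eqref{layer} conserves $\nabla_x\cdot\tilde E_k+4\pi\int\tilde F_k$ and $\nabla_x\cdot\tilde B_k$, and these vanish at $\tau=\infty$. This gives the Gauss laws for $V_k(0)$.\qed

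\section{Weighted Energy Estimates}\label{sec:lin}

We prove Proposition \ref{prop:lin}, using Proposition \ref{prop:int}, whose proof is independent of this section. We write $C_K$ for constants that may depend on $K$. The other constants do not, once $\e\le\e_0(K,s)$.

Let $t_1=2\sigma^{-1}\e\log(1/\e)$. In $L^\infty_xX$, the function $F^a$ is within $o(1)$ of $f(t/\e)$ for $t\le t_1$, and within $o(1)$ of $\m[U^I]$ for $t\ge t_1$. So $A[F^a]\ge c$ throughout. For fixed $\e$, well-posedness of \eqref{lin} follows by mollifying $\nabla_x$, which keeps it skew, applying Lions' theorem and Lemma \ref{lem:coef}(b), and passing to the limit. By density, we may assume that the data, the sources and the solution are smooth in $x$. Put $\mathcal S(t)=\|S_1\|^2_{L^2X^{-1}}+\|(S_2,S_3)\|^2$.

\step{Step 1: Inside the layer.}
Let $\cE_0=\|F_R\|^2_{L^2X}+\|(E_R,B_R)\|^2$. Lemma \ref{lem:coef}(b) gives
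\[
\ddt\cE_0+\frac c\e\|F_R\|^2_{L^2X^1}\le\frac C\e\big(1+\|F^a\|^2_{L^\infty X^1}\big)\cE_0+C\mathcal S .
\]
The coefficient of $\cE_0$ has integral at most $C\log(1/\e)$ over $[0,t_1]$. So only a fixed power of $\e$ is lost on this interval.

\step{Step 2: After the layer.}
For $t\ge t_1$ write $F^a=\m+G$ with $\m=\m[U^I]$. Let
\[
\zeta_0=\big\|(U^I-\bar U,\nabla_{t,x}U^I,E^a,B^a)\big\|_{L^\infty}+\e^{-1}\|G\|_{L^\infty X},\qquad\zeta=\zeta_0+\e^{-1}\|G\|_{L^\infty X^1}.
\]
The layer is now $O(\e^2)$. So \eqref{intest} gives
\begin{equation}\label{zeta}
\zeta_0\le C_K,\qquad\int_{t_1}^{\bar t}(1+t)\zeta^2\ud t\le C_K .
\end{equation}
Take $\delta=\e/(1+t)$, $\cM=\m+\delta\mu$ and $F_R=\cM\phi$. Define
\[
\cE=\iint\cM\phi^2+\frac{\|(E_R,B_R)\|^2}{4\pi\bar T},\qquad\cD=\int\big(|\phi^\perp|^2_{H^1(\m)}+\delta|\phi|^2_{H^1(\mu)}\big)\ud x .
\]
Then $\int|\phi|^2_{H^1(\cM)}\ud x\ls\cE+\cD$ and $\int[F_R]^2\ud x\ls\cE$. Since $\cT^a$ is divergence free,
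\begin{align*}
\frac12\ddt\cE={}&\frac1\e\iint\phi\,\cL_{\m}F_R-\frac12\iint\phi^2(\p_t+\cT^a)\cM+\frac1\e\iint\phi\,\cL_GF_R\\
&+\iint\phi\Big\{(E_R+\hp\times B_R)\cdot\nabla_pF^a+\frac{\hp\cdot E_R}{\bar T}\cM\Big\}+\text{source terms}.
\end{align*}

\emph{First term.} By Lemma \ref{lem:coer}(b), it is at most $-c\e^{-1}\cD+C(1+t)^{-1}\cE$.

\emph{Second term.} We have $|(\p_t+\cT^a)\cM|\ls\zeta_0p^0\m+(\zeta_0+(1+t)^{-1})\cM$. Since $\delta\gtrsim\e^2$ and $\m\ls\mu^2$, we have $p^0\m\le\delta\mu$ for $p^0\ge\e^{-1/2}$. In the complementary region we split $\phi$ into $\phi^\perp$ and a collision invariant. This gives $\iint p^0\m\phi^2\ls\cE+\e^{-1/2}\cD$.

\emph{Third term.} We apply Lemma \ref{lem:coef}(b), with weight $\cM^{-1/2}$ for $\cC[F_R,G]$ and weight $\mu^{-1/2}$ for $\cC[G,F_R]$. The term is bounded by $C\zeta_0(\cE+\cD)+C\zeta\delta^{-1/2}\sqrt{\cE\cD}$.

\emph{Fourth term.} We have $\nabla_p\m=-\bar T^{-1}\hp\,\m+O(\zeta_0)\m$, so the leading contributions cancel. What remains is at most $C\zeta_0\cE+C(\delta^{1/2}+\e\zeta_0\delta^{-1/2})\sqrt{\cE\cD}$.

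\emph{Source terms.} They are at most $C\sqrt{\mathcal S}\,(\delta^{-1/2}\sqrt\cD+\sqrt\cE)$.

Now use Young's inequality, $\e/\delta=1+t$, and $\zeta\le(1+t)^{-1}+(1+t)\zeta^2$. We obtain
\[
\ddt\cE+\frac c\e\cD\le C\Big(\frac1{1+t}+(1+t)\zeta^2\Big)\cE+C(1+t)\mathcal S .
\]
By \eqref{zeta}, the Gronwall factor is at most $C_K(1+\bar t)^C$. Moreover $\cE(t_1)\ls\e^{-1}\cE_0(t_1)$. So $\cE$ is controlled with the loss of a power of $\e$ that is independent of $K$.

To return to the space $X$, we repeat Step 1 using Lemma \ref{lem:coer}(a). For $t\ge t_1$ this gives
\[
\ddt\|F_R\|^2_{L^2X}+\frac c\e\|F_R\|^2_{L^2X^1}\le C(\e^{-1}+\e\zeta^2)\cE+C\mathcal S .
\]
This proves the proposition for $s=0$.

\step{Step 3: Derivatives.}
Apply $\p_x^\alpha$, $|\alpha|=s$, to \eqref{lin}. By Lemma \ref{lem:coef}(b), the commutators have $\tn{\cdot}'_0$ norm at most $C_{K,s}\,\e^{-1}(1+\bar t)^{1/2}\tn{R}_{s-1}\le\e^{-2}\tn{R}_{s-1}$. The result follows by induction on $s$.\qed

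\section{Macroscopic Estimates and Electromagnetic Dispersion}\label{sec:macro}

This section proves Proposition \ref{prop:int}. From now on $\nabla=\nabla_x$. The system \eqref{rem} is symmetrized by
\[
\mathsf S(U)=\mathrm{diag}\Big(\Big(\int\psi\otimes\psi\,\m[U]\ud p\Big)^{-1},\ (4\pi\bar T)^{-1}I_6\Big).
\]
For $s\ge3$, the sum in \eqref{ce} is a smooth map from a neighborhood of the trajectory $V_0-\bar V$ in $H^s$ into $H^s$. Its size and Lipschitz constant are $O(\e^{1/2})$. In case (A), the proposition therefore follows from the usual stability, persistence of regularity and smooth dependence on parameters for symmetric hyperbolic systems \cite{Majda}. We now assume (B).

\subsection{Structure of the Fluid Equations}

Let $\cA$ and $\cB$ be the linearizations of $\cN_0$ and $\cN_1$ at $\bar V$. Write \eqref{ce} as
\begin{equation}\label{ce2}
(\p_t-\cA)v=N(v)+\e J^2\cB v+\cR(v).
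\end{equation}
Here $N(v)=\cN_0(\bar V+v)-\cA v$. Its quadratic part is $Q(v,v)$, where $Q$ is a symmetric bilinear differential operator of first order. We always work with bounded $v$ for which the $U$-components of $\bar V+v$ and $\bar V+Jv$ lie in $\cK'$. Moser's inequalities then give
\begin{equation}\label{Rest}
\|\cR(v)\|_{H^s}\ls\min\Big\{\big(\e^{1/2}\|v\|_{L^\infty}+\e^{5/4}\big)\|v\|_{H^s},\ \big(\e\|v\|_{L^\infty}+\e^2\big)\|v\|_{H^{s+3}}\Big\}.
\end{equation}
We give $\mathbb C^{11}$ the scalar product defined by $\mathsf S(\bar U)$. A Fourier multiplier is called \emph{tempered} if its symbol is smooth and each derivative grows at most polynomially. Such multipliers are bounded on Sobolev spaces based on any $L^q$, $1\le q\le\infty$, with a finite loss of derivatives.

\begin{lemma}\label{lem:symb}
\textup{(a)} The symbol $\cA(\xi)$ is skew. Its eigenvalues are $0$, with multiplicity five, and
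\[
\pm i\Lambda_1\ \text{(longitudinal, simple)},\qquad\pm i\Lambda_2\ \text{(transverse, double)},\qquad\Lambda_j=(\omega_0^2+c_j^2|\xi|^2)^{1/2},
\]
with $\omega_0,c_1,c_2>0$. The projections $\Pi_0,\Pi_+,\Pi_-$ onto the zero, positive and negative spectrum of $-i\cA$ are tempered. So is $\cA^{-1}\Pi$, where $\Pi=\Pi_++\Pi_-$.

\noindent\textup{(b)} We have $\cB(\xi)\le0$. The operator $\cB_d=\Pi_+\cB\Pi_++\Pi_-\cB\Pi_-$ commutes with $\cA$, and for $\xi\ne0$ it is injective on the range of $\Pi(\xi)$. Moreover $(\cB-\cB_d)\Pi=\cY\cA-\cA\cY$ for a tempered $\cY$.
\end{lemma}

\begin{proof}
(a) Let $\fs$ be the specific entropy, normalized to vanish at $\bar U$, so that $\mathrm{d}\fh=T\ud\fs+\mathrm{d}P/n$. The energy per particle $\fh-T$ has positive derivative in $T$. Hence $(n,\fs,u)$ are coordinates near $\bar U$, and $P_n=\p_nP(n,\fs)>0$. The linearized system is
\begin{equation}\label{linEM}
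\begin{gathered}
\p_tn=-\bar n\nabla\cdot u,\qquad\p_t\fs=0,\qquad\bar\fh\,\p_tu=-\bar n^{-1}\nabla(P_nn+P_\fs\fs)-E,\\
\p_tE=\nabla\times B+4\pi\bar nu,\qquad\p_tB=-\nabla\times E.
\end{gathered}
\end{equation}
This gives the eigenvalues, with $\omega_0^2=4\pi\bar n/\bar\fh$, $c_1^2=P_n/\bar\fh$ and $c_2=1$. In the energy identity, the zeroth-order terms are $-\bar nE\cdot u/\bar T$ and $\bar nE\cdot u/\bar T$, so $\cA$ is skew. The three spectral groups are separated by at least $\omega_0$. Their projections, and $\cA^{-1}\Pi$, are therefore tempered by the resolvent formula.

(b) For $w=(U,E,B)$ write $D\m[\bar U]U=\bar\m\phi$. Then $\phi$ is a collision invariant whose odd part is $u\cdot p/\bar T$. Put $\eta=i(\xi\cdot\hp)\phi+\hp\cdot E/\bar T$. By \eqref{Gk}, the linearization of $\cG_1$ maps $w$ to $G=\cL_{\bar U}^{-1}(\bar\m\eta^\perp)$. This function does not depend on the admissible exponent, which we may take to be $1/(2\bar T)$. By \eqref{Nj},
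\[
(\cB(\xi)w,w)=\int\bar\eta\,G\ud p=\int\bar\m^{-1}G\,\overline{\cL_{\bar U}G}\ud p\le0,
\]
with equality only if $\eta$ is a collision invariant. In that case its even part, a multiple of $(\xi\cdot p)(u\cdot p)/p^0$, is radial. For $\xi\neq0$ this forces $u=0$. By \eqref{linEM}, an eigenvector with non-zero eigenvalue has $u\ne0$.

The matrices $\cA(\xi)$ and $\cB(\xi)$ commute with rotations about $\xi$, so they preserve the longitudinal and transverse subspaces. Thus $\cB_d$ preserves each of the four oscillating eigenspaces, and it is negative definite on them. Likewise $\cB'=\Pi_+\cB\Pi_-+\Pi_-\cB\Pi_+$ anticommutes with $\cA$. We can take $\cY=(\Pi_0\cB+\frac12\cB')\cA^{-1}\Pi$.
\end{proof}

Let $v$ solve \eqref{ce2}, and let $\mathsf a(v)\cdot\nabla v$ be the first-order part of $N(v)$. Suppose that
\[
(\p_t-\cA-\mathsf a(v)\cdot\nabla-\e J^2\cB)w=H .
\]
We have $\|\p_tv\|_{L^\infty}\ls\|v\|_{W^{1,\infty}}$, and $\e J^2\cB$ is non-positive and uniformly bounded on $L^2$. So, in the equivalent norm defined by $\mathsf S(U^I)$,
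\begin{equation}\label{en1}
\ddt\|w\|\ls\|v\|_{W^{1,\infty}}\|w\|+\|H\| .
\end{equation}
With the usual commutator estimates and \eqref{Rest}, this gives
\begin{equation}\label{en2}
\ddt\|v\|_{H^s}\ls\big(\|v\|_{W^{1,\infty}}+\e\big)\|v\|_{H^s}.
\end{equation}
For $\e=0$ the solution is $v_0=V_0-\bar V$. Fix $1<\beta<\min(\beta_0,3/2)$. Then \eqref{decay}, \eqref{en2} and interpolation give, for all $s$,
\begin{equation}\label{v0}
\|v_0(t)\|_{H^s}\ls1,\qquad\|v_0(t)\|_{W^{s,\infty}}\ls(1+t)^{-\beta}.
\end{equation}

\begin{lemma}\label{lem:param}
Let $v^\theta$, $0\le\theta\le1$, be a smooth family of solutions of \eqref{ce2} with $\e=\theta\e_1$, bounded in $H^\infty$ on $[0,t']$. Assume that $\e_1\geq0$ is small and $\e_1t'\le1$. Put $\zeta_m=\sup_\theta\|v^\theta\|_{W^{m,\infty}}$. For all $k,s$ there is $m$ such that $\sup_{[0,t']}\|v\|_{H^k_\theta H^s_x}$ is bounded in terms of $\int_0^{t'}\zeta_m$, the $H^\infty$ bounds, and $\|v(0)\|_{H^k_\theta H^m_x}$.
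\end{lemma}

\begin{proof}
Let $1\le j<k$. Apply the Gagliardo-Nirenberg inequality in $\theta$ to each Littlewood-Paley piece of $v$, integrate in $x$, and sum over the pieces. For $m$ large in terms of $k$ and $\alpha$, this gives
\begin{equation}\label{gn}
\|\p_x^\alpha\p_\theta^jv\|_{L^{2k/j}_{\theta,x}}\ls\zeta_m^{1-j/k}\|v\|^{j/k}_{H^k_\theta L^2_x}.
\end{equation}
We argue by induction on $k$. The function $\p_\theta^kv$ solves the linearization of \eqref{ce2}, whose growth rate in $H^s$ is $O(\zeta_m+\e_1)$. There are two kinds of source terms. Those in which some $\p_\theta$ falls on $\e$ or $J$ carry a factor $\e_1$, and at most $k-1$ derivatives $\p_\theta$ fall on $v$. By induction they are $O(\e_1)$ in $L^2_\theta H^s$. The others contain at least two factors $\p_x^\alpha\p_\theta^jv$ with $1\le j<k$, and the orders $j$ add up to $k$. By \eqref{gn} they are $O(\zeta_m\|v\|_{H^k_\theta L^2})$ in $L^2_\theta H^s$. Gronwall's inequality concludes the proof.
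\end{proof}

The non-oscillating part of $v$ is described by
\[
\cI(V)=\big(\nabla\cdot E+4\pi(nu^0-\bar n),\ \fs,\ \varpi\big),\qquad\varpi=\nabla\times(\fh u)-B .
\]
With $\hat u=u/u^0$, smooth solutions of \eqref{rem} satisfy
\[
\p_t\fs+\hat u\cdot\nabla\fs=0,\qquad\p_t(\fh u)+\nabla(\fh u^0)+E=\hat u\times\varpi+(T/u^0)\nabla\fs .
\]
Taking the curl of the second equation, we obtain the identity
\begin{equation}\label{inv}
D\cI(V)\cN_0(V)=\cH(V)\cI(V),\quad \cH(V)(\,\cdot\,,\fs,\varpi)=\Big(0,\,-\hat u\cdot\nabla\fs,\ \nabla\times(\hat u\times\varpi)+\nabla\frac T{u^0}\times\nabla\fs\Big).
\end{equation}
Write $\cI(\bar V+v)=\cI_1v+\mathsf q(v)$, where $\cI_1$ is linear and $\mathsf q(v)=\cI_2(v,v)+\dots$ is at least quadratic. The symbol $\cI_1(\xi)$ has a constant right inverse $\sR_0$, which uses only the components $n,\fs,B$. Also $\cI_1\cA=0$. Counting dimensions gives $\ker\cI_1=\mathrm{ran}\,\Pi$. So, with the tempered multiplier $\sR=\Pi_0\sR_0$, we have $\Pi_0=\sR\cI_1$ and
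\begin{equation}\label{pi0}
\Pi_0v=\sR\,\cI(\bar V+v)-\sR\,\mathsf q(v).
\end{equation}

Finally, $\cI(V_0)\equiv0$. The first component vanishes by \eqref{gauss}. The entropy is transported and tends to zero uniformly, so it vanishes. Then $\varpi$ is transported with integrable stretching and tends to zero uniformly, so it vanishes too.

\subsection{Dispersive Estimates}

For $\sT\in\{1,2,4,\dots\}$ let $I_\sT=[\sT-1,2\sT-1]$. The symbol $\prec$ denotes an inequality up to a factor $C_\nu\sT^\nu$, for every $\nu>0$. A bound on $\|w\|_{q,r}$ means that the bound holds for $\|w\|_{L^q(I_\sT;W^{s,r})}$ for each $s$. If $w$ is bounded by a fixed power of $\sT$ in every $H^s$, then a $\prec$ bound for $s=0$ implies the same bound for all $s$, by interpolation.

The Klein-Gordon estimate $\|e^{it\Lambda_j}\langle D\rangle^{-4}\|_{L^1\to L^\infty}\ls\langle t\rangle^{-3/2}$ and the $TT^*$ argument give
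\begin{equation}\label{str}
\|e^{t\cA}\Pi f\|_{L^2(\R;L^\infty)}\ls\|f\|_{H^2}.
\end{equation}
For a source $H$ on $I_\sT$, we set
\[
\|H\|_\sT=\|w\|_{L^\infty(I_\sT;L^2)}+\|\Pi w\|_{L^2(I_\sT;L^\infty)},\qquad w(t)=\int_{\sT-1}^te^{(t-t')\cA}H(t')\ud t' .
\]
By \eqref{str}, $\|\mathbf 1_{t\ge t'}H\|_\sT\ls\|\langle D\rangle^2H\|_\sT+\|H\|_\sT$ for every $t'$, and
\begin{equation}\label{nf}
\|(\p_t-\cA)h+H\|_\sT\ls\|h\|_{L^\infty(I_\sT;H^2)}+\|h\|_{L^2(I_\sT;H^2)}+\|H\|_{L^1(I_\sT;H^2)}.
\end{equation}
Let $\Gamma$ denote the fields $\p_i$ and $x_i\p_j-x_j\p_i$. Let $Z^\gamma$ be the space of all $g$ such that $\langle x\rangle^{\gamma'}\Gamma^ag\in L^2$ for every $a$ and every $\gamma'<\gamma$. It is preserved by tempered multipliers.

Let $P_l=\chi(|D|/\xi_0)$ and $P_h=1-P_l$. Here $\xi_0>0$ is so small that $\Lambda_j\le\frac54\omega_0$ for $|\xi|\le4\xi_0$.

\begin{lemma}\label{lem:disp}
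Let $0<\gamma\le\frac12$, $g\in Z^\gamma$, and $S=\sT^\vartheta$ with $0<\vartheta<1$. Then
\[
\big\|P_he^{t\cA}\Pi\big(\chi(|x|/S)g\big)\big\|_{\infty,\infty}\prec\sT^{-3/2}S^{1/2-\gamma}.
\]
\end{lemma}

\begin{proof}
Decompose $g$ dyadically in $|x|$. It suffices to consider $w=e^{\pm it\Lambda_j}a(D)f$, where $a$ is tempered and vanishes for $|\xi|\le\xi_0$, and $f$ is supported in $|x|\ls S'$ with $1\le S'\le S$. We must show that $|w|\ls\sT^{-3/2}S'^{1/2}\|f\|_*$, where $\|f\|_*$ is a finite sum of norms $\|\Gamma^\alpha f\|$. By moving powers of $1-\Delta$ onto $f$, we may assume that $a$ and as many of its derivatives as we need decay as fast as we need. We may also assume that $\sT$ is large.

For $|x|\le c\sT$, the phase in the convolution kernel has gradient $\gtrsim\sT$. Hence $|w(x)|\ls\sT^{-10}\|f\|_{L^1}$.

For $|x|\ge c\sT$, use polar coordinates $\xi=k\omega$ with axis $x$, and integrate by parts once in the polar angle. This gives
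\[
|x||w(x)|\ls\sup_{y\in\R,\ \omega,\ i\le1}\Big|\int_\R e^{\pm it\Lambda_j(k)+iky}h_i(k,\omega)\frac{\mathrm{d}k}{\langle k\rangle^4}\Big|,\qquad h_i=\mathbf 1_{k>0}\,k\langle k\rangle^4\,\nabla_\omega^i\big[(a\hat f)(k\omega)\big].
\]
By van der Corput's lemma, the integral with $h_i$ replaced by $1$ is $O(t^{-1/2})$, uniformly in $y$. So the right side is bounded by $t^{-1/2}$ times the $L^1$ norm of the Fourier transform of $h_i$ in $k$. That norm is at most $C\|h_i\|_{L^2_k}^{1/2}\|\p_kh_i\|^{1/2}_{L^2_k}$. By the Sobolev embedding on $\mathbb S^2$ and Plancherel's theorem, $\|h_i\|_{L^2_k}\ls\|f\|_*$ and $\|\p_kh_i\|_{L^2_k}\ls S'\|f\|_*$, uniformly in $\omega$.
\end{proof}

For $0<\gamma\le\frac12$, we call $w$ a \emph{$\gamma$-wave} with profile $g$ if $g=\Pi g\in Z^\gamma$ and
\[
\|w-e^{t\cA}g\|_{\infty,2}\prec\sT^{-\gamma},\qquad\|w\|_{2,\infty}+\|(\p_t-\cA)w\|_{2,2}+\|\Pi_0w\|_{2,2}\prec\sT^{1/2-\beta}.
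\]
The Sobolev inequality in $t$ then gives $\|w\|_{\infty,\infty}\prec\sT^{1/2-\beta}$.

\begin{lemma}\label{lem:bil}
If $w_1,w_2$ are $\gamma$-waves, then $\|\Pi Q(w_1,w_2)\|_\sT\prec\sT^{-\gamma_+}$. Here $\gamma_+=\frac12-(2-\beta)(\frac12-\gamma)$ if $\gamma<\frac12$. If $\gamma=\frac12$, then $\gamma_+\in(\frac12,1)$ depends only on $\beta$ and $\cA$. The estimate is uniform over bounded families of waves.
\end{lemma}

\begin{proof}
\textbf{Step 1: Two low frequencies.}
In $Q(P_lw_1,P_lw_2)$, the terms with a factor $\Pi_0w_i$ satisfy $\|\cdot\|_{1,2}\prec\sT^{1-2\beta}$. For the remaining term we solve
\[
\mathcal Z(\cA w_1,w_2)+\mathcal Z(w_1,\cA w_2)-\cA\mathcal Z(w_1,w_2)=\Pi Q(P_l\Pi w_1,P_l\Pi w_2)
\]
for a bilinear multiplier $\mathcal Z$. On bilinear maps between the ranges of $\Pi$, the left side is a linear operator which depends smoothly on the two frequencies. Its eigenvalues are $i$ times signed sums of three numbers in $[\omega_0,\frac54\omega_0]$, so they do not vanish. Hence $\mathcal Z$ has a $C_c^\infty$ symbol and obeys H\"older's inequality. Applying \eqref{nf} with $h=\mathcal Z(w_1,w_2)$, we obtain $\|\Pi Q(P_lw_1,P_lw_2)\|_\sT\prec\sT^{1/2-\beta}$.

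\step{Step 2: One high frequency.}
Since $Q$ is symmetric and $P_l$ preserves $\gamma$-waves, it remains to treat $Q(P_hw_1,w_2)$. Let $g_i$ be the profile of $w_i$. Put $S=\sT^{2-\beta}$ and $\ell=e^{t\cA}\Pi(\chi(|x|/S)g_1)$. Then $\|w_1-\ell\|_{\infty,2}\prec S^{-\gamma}$. By this and Lemma \ref{lem:disp},
\[
\|Q(P_h(w_1-\ell),w_2)\|_{1,2}\prec S^{-\gamma}\sT^{1-\beta}=\sT^{-\beta/2}S^{1/2-\gamma},\qquad\|Q(P_h\ell,w_2)\|_{1,2}\prec\sT^{-1/2}S^{1/2-\gamma}.
\]
This proves the lemma for $\gamma<\frac12$. For $\gamma=\frac12$, only the last bound has to be improved.

\step{Step 3: Resonances.}
Consider the phases
\[
\Psi(\xi,\eta)=\Lambda'(\xi-\eta)+\Lambda''(\eta)-\Lambda(\xi),\qquad\Lambda,\Lambda',\Lambda''\in\{\pm\Lambda_1,\pm\Lambda_2\}.
\]
The set $\{\nabla_\eta\Psi=0\}$ is parametrized analytically by the common group velocity $\nabla\Lambda'(\xi-\eta)=\nabla\Lambda''(\eta)$, which ranges over an open ball. On this ball $\Psi$ is radial, analytic and semialgebraic, and $|\Psi|\ge\omega_0$ at the center. So it vanishes on at most finitely many spheres. Hence there is a finite set $\mathsf F\ni0$ such that $\Xi=\Psi^2+|\nabla_\eta\Psi|^2$ is positive, for all phases, whenever $|\eta|\notin\mathsf F$. Put
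\[
\Sigma_R=\{\xi:|\xi|\le R^4,\ \mathrm{dist}(|\xi|,\mathsf F)\ge R^{-4}\}.
\]
The minimum of $\Xi$ over $\xi-\eta,\eta\in\Sigma_R$ is a positive semialgebraic function of $R$. It is therefore at least $R^{-C}$ for large $R$ \cite[Appendix A.2]{Hormander}.

Let $\chi_R$ be a cutoff supported in $\Sigma_R$, equal to one on $\Sigma_{R/2}$, with derivatives bounded by powers of $R$. Put
\[
z_i=e^{t\cA}\Pi\,\chi_{R_i}(D)\big(\chi(|x|/R_i)g_i\big),\qquad R_2\le R_1\le S.
\]
The Fourier transform of $\chi(|x|/R_i)g_i$ is $O(R_i^{3/2})$, and the shells removed around $\mathsf F$ have measure $O(R_i^{-4})$. Since $g_i\in Z^{1/2}$, we have on $I_\sT$
\[
\|\ell-z_1\|_{H^3}\ls R_1^{-1/3},\qquad\|w_2-z_2\|_{H^3}\ls R_2^{-1/3},\qquad\|z_2\|_{W^{3,\infty}}\ls R_2^{C_0}\sT^{-3/2}.
\]
Choose $R_1=R_2^{3C_0+1}$. By these bounds and Lemma \ref{lem:disp}, the first two terms in
\[
Q(P_h\ell,w_2)=Q(P_h\ell,w_2-z_2)+Q(P_h(\ell-z_1),z_2)+Q(P_hz_1,z_2)
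\]
are $\prec\sT^{-1/2}R_2^{-1/3}$ in $L^1(I_\sT;H^2)$.

Decompose $\Pi Q(P_hz_1,z_2)$ according to the phases, and insert $1=\Psi^2/\Xi+|\nabla_\eta\Psi|^2/\Xi$ into its Fourier integral. The first part is $(\p_t-\cA)h$, where $h$ carries the multiplier $-i\Psi/\Xi$. By the $L^2\times L^\infty$ estimate, $\|h\|_{H^2}\ls R_1^C\sT^{-3/2}$. In the second part we use $e^{it\Psi}\nabla_\eta\Psi=(it)^{-1}\nabla_\eta e^{it\Psi}$ to integrate by parts once in $\eta$. The result is $t^{-1}$ times a sum of bilinear terms of the same type, so it is $O(R_1^C\sT^{-5/2})$ in $H^2$. Here all multipliers, once localized near the supports, have kernels of $L^1$ norm $O(R_1^C)$, and the spectral projection of the output is bounded on $L^2$. By \eqref{nf}, $\|\Pi Q(P_hz_1,z_2)\|_\sT\ls R_1^C\sT^{-1}$. We conclude by taking $R_2$ to be a small power of $\sT$.
\end{proof}

\begin{lemma}\label{lem:scat}
There are $\gamma\in(\frac12,1)$ and $g=\Pi g\in H^\infty$ such that $\ell_0=e^{t\cA}g$ and $r_0=v_0-\ell_0$ satisfy
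\begin{equation}\label{scat}
\|r_0\|_{\infty,2}+\|\ell_0\|_{2,\infty}+\|v_0\|_{2,\infty}\ls\sT^{-\gamma},\qquad\|\p_x^\alpha Q(a_1\ell_0,a_2\ell_0)\|_\sT\ls\sT^{-\gamma}.
\end{equation}
The last bound holds for each $\alpha$, uniformly for $a_1,a_2$ in a bounded family of tempered multipliers commuting with $\cA$. If $v_0\not\equiv0$, then $g\ne0$.
\end{lemma}

\begin{proof}
By \eqref{v0} and \eqref{pi0}, $N(v_0)$ and $\Pi_0v_0$ are $O(t^{-\beta})$ in $H^\infty$. So $g=\lim_{t\to\infty}e^{-t\cA}v_0(t)$ exists, $g=\Pi g$, and
\begin{equation}\label{tail}
r_0(t)=-\int_t^\infty e^{(t-t')\cA}N(v_0)\ud t' .
\end{equation}
For $\e=0$, the estimate \eqref{en1} holds in both time directions. Hence $\|g\|\approx\|v_0(0)\|$.

Apply Lemma \ref{lem:param}, with $\e_1=0$, to the solutions obtained by rotating $v_0$ through an angle $\theta$ about a coordinate axis. Rotations commute with $e^{t\cA}$, so $\Gamma^ag\in L^2$ for all $a$. Next, \eqref{en1} applied to $\langle x\rangle^mv_0$ gives $\|\langle x\rangle^mv_0(t)\|\ls(1+t)^m$, by induction on $m$. The same bound follows for $e^{-t\cA}v_0(t)$. Therefore, for $t\ge1$,
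\[
\|g\|_{L^2(|x|\ge S)}\ls\|r_0(t)\|+(t/S)^m .
\]
Take $t=S^{1-\nu}$ and $m$ large, and interpolate with the bounds on $\Gamma^ag$. This shows that whenever $\|r_0\|_{\infty,2}\prec\sT^{-\gamma}$ with $0<\gamma\le\frac12$, we have $g\in Z^\gamma$, and $v_0$ is a $\gamma$-wave.

By \eqref{tail}, this is the case for $\gamma=\beta-1$. The cubic part of $N(v_0)$ satisfies $\|\cdot\|_{1,2}\ls\sT^{1-2\beta}$. So if $v_0$ is a $\gamma$-wave, then \eqref{tail}, \eqref{str} and Lemma \ref{lem:bil} give
\[
\|r_0\|_{\infty,2}+\|\Pi r_0\|_{2,\infty}\prec\sT^{-\gamma_+}.
\]
The iterates of $\gamma\mapsto\gamma_+$ converge to $\frac12$, so $v_0$ is a $\frac12$-wave. One more application gives the first bound in \eqref{scat}, because $\ell_0=\Pi v_0-\Pi r_0$.

After decreasing $\beta$, the functions $w_i=a_i\ell_0$ are $\frac12$-waves. So Lemma \ref{lem:bil} bounds $\Pi Q(w_1,w_2)$. For the other component, expand \eqref{inv} to second order. On $\ker\cI_1$ this gives $\cI_1Q(w,w)+2\cI_2(w,\cA w)=0$. By polarization,
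\[
\Pi_0Q(w_1,w_2)=-(\p_t-\cA)\sR\,\cI_2(w_1,w_2).
\]
Now \eqref{nf} gives the second bound in \eqref{scat}, after decreasing $\gamma>\frac12$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:int} in Case (B)}

Fix $\gamma'\in(\frac12,\gamma)$, and choose $\delta_0>0$ so that $\cK'$ contains the $2\delta_0$-neighborhood of $\cK$. We use a continuity argument. Assume that on $[0,t']$, where $t'\le c_0/\e$ and $\e\le c_0\le1$,
\begin{equation}\label{boot}
\|v-v_0\|_{W^{1,\infty}}\le\delta_0,\qquad\int_0^{t'}\|v-v_0\|_{W^{1,\infty}}\ud t\le1 .
\end{equation}
By \eqref{en2}, $v$ is then bounded in $H^\infty$. The constants below do not depend on $t'$ or $c_0$. Only finitely many of them are needed to improve \eqref{boot}. These can be taken independent of $K$ for $\e\le\e_0(K)$, since the terms of index at least $3$ in \eqref{ce} carry a spare power of $\e$. So $c_0$ will not depend on $K$.

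\step{Step 1: The dispersive part.}
Put $a(t)=\exp(\e tJ^2\cB_d)$. Since $\cB_d\le0$ and $\e t\le1$, the multipliers $a(t)$ and $(a(t)-1)/(\e t)$ are uniformly tempered. Define
\[
\ell=a(t)\ell_0,\qquad v_*=\ell+r_0,\qquad d=v-v_* .
\]
We have $v_*-v_0=\ell-\ell_0=O(\e t)$ in $H^\infty$. In particular, $N(v_*)$ is defined when $c_0$ is small. Introduce the corrector
\[
h(t)=\e J^2\cY\ell+\int_0^te^{(t-t'')\cA}\big\{Q(\ell,\ell)-Q(\ell_0,\ell_0)\big\}(t'')\ud t''.
\]
At time $t$, the bracket equals
\[
2\e\int_0^tQ\big(a(t'')\ell_0(t),\,J^2\cB_d\,a(t'')\ell_0(t)\big)\ud t''.
\]
By \eqref{scat} and Minkowski's inequality, the bracket and its derivatives are $O(\e\sT^{1-\gamma})$ in $\|\cdot\|_\sT$. Summing over $\sT$ and using \eqref{str}, we get
\begin{equation}\label{corr}
\|h\|_{L^\infty(0,t;H^s)}+\|\Pi h\|_{L^2(0,t;W^{s,\infty})}\ls\e(1+t)^{1-\gamma}.
\end{equation}

By \eqref{ce2} and Lemma \ref{lem:symb}(b),
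\begin{gather}
(\p_t-\cA)(d-h)=N(v)-N(v_*)+\e J^2\cB d+H,\label{deq}\\
H=\big\{N(v_*)-N(v_0)-Q(\ell,\ell)+Q(\ell_0,\ell_0)\big\}+\e J^2\cB r_0+\cR(v)-\e^2J^4\cY\cB_d\ell .\notag
\end{gather}
The bracket in $H$ is $2Q(r_0,\ell-\ell_0)$ plus cubic terms with a factor $\ell-\ell_0$. By \eqref{scat}, it satisfies $\|\cdot\|_{1,2}\ls\e\sT^{3/2-2\gamma}\le\e\sT^{1-\gamma}$. Using also \eqref{Rest} and \eqref{boot}, we obtain $\int_0^t\|H\|_{H^s}\ls\e(1+t)^{1-\gamma}$.

In $L^2$ we have
\[
N(v)-N(v_*)=\mathsf a(v)\cdot\nabla d+O\big((\|v\|_{W^{1,\infty}}+\|v_*\|_{W^{1,\infty}})\|d\|\big),
\]
and the coefficient of $\|d\|$ has bounded integral. Also $(d-h)(0)=O(\e)$. So \eqref{en1} for $d-h$, together with \eqref{corr}, gives
\begin{equation}\label{dL2}
\|d(t)\|\ls\e(1+t)^{1-\gamma}\ls\e^\gamma .
\end{equation}
By interpolation, $\|d\|_{H^s}\ls\e^{\gamma-\nu}$ and $\int_0^{t'}\|v\|_{W^{s,\infty}}\ls\e^{-\nu}$, for all $s$ and all $\nu>0$. Thus the right side of \eqref{deq} is $O(\e^{\gamma'})$ in $L^1_tH^s$. By \eqref{str} and \eqref{corr},
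\begin{equation}\label{dstr}
\|\Pi d\|_{L^2(0,t';W^{s,\infty})}\ls\e^{\gamma'}.
\end{equation}

\step{Step 2: Vorticity and entropy.}
Write $\cI=\cI(V^I)$. By \eqref{pi0},
\[
v=y+w,\qquad y=\sR\,\cI,\qquad w=\Pi v-\sR\,\mathsf q(v).
\]
Interpolation gives $\|\mathsf q(v)\|_{W^{s,\infty}}\ls\|v\|_{L^\infty}$. Since $\Pi v=\Pi v_0+\ell-\ell_0+\Pi d$, Step 1 shows that $\int_0^{t'}\|w\|_{W^{s,\infty}}\ls1$ for all $s$.

The Gauss laws hold for $V^I$, so $\cI=(0,\fs,\varpi)$ with $\nabla\cdot\varpi=0$. For such vectors put $\|\cI\|_{(s)}=\|\fs\|_{H^s}+\|\varpi\|_{H^{s-1}}$. From $\cA y=0$, $\cI_1y=\cI$ and \eqref{linEM}, the fluid components of $y$ satisfy
\[
\fs_y=\fs,\qquad(4\pi\bar n-P_n\Delta)n_y=P_\fs\Delta\fs,\qquad(4\pi\bar n-\bar\fh\Delta)u_y=\nabla\times\varpi .
\]
Their $H^s$ norms are thus $O(\|\cI\|_{(s)})$. Consequently, each of $\hat u$ and $T/u^0-\bar T$ is the sum of a term that is $O(\|w\|_{W^{s,\infty}})$ in $W^{s,\infty}$ and a term that is $O(\|\cI\|_{(s)})$ in $H^s$, for all $s$.

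By \eqref{ce2}, $\Pi v=\p_t\cA^{-1}\Pi v+O(\|v\|_{L^\infty}+\e)$ in $H^\infty$. Set $\cI^\sharp=\cI-\e J^2\cI_1\cB\cA^{-1}\Pi v$, which obeys the same constraints as $\cI$. Then \eqref{inv}, \eqref{Rest} and Moser's inequalities give, in $H^\infty$,
\[
\p_t\cI^\sharp=\cH(V^I)\cI^\sharp+\e J^2\cI_1\cB\sR\,\cI^\sharp+O\big(\e\|v\|_{L^\infty}+\e^2\big).
\]
On the constrained subspace, the symbol of $\cI_1\cB\sR$ commutes with rotations about $\xi$. So it is diagonal in the orthogonal basis formed by $\fs$ and the two circular polarizations of $\varpi$. It is similar to a restriction of $\Pi_0\cB\Pi_0\le0$, so its eigenvalues are non-positive. This term can therefore be dropped from the energy estimate.

Let $\iota_s=\|\cI^\sharp\|_{(s)}+\e$. The commutator and product estimates for the transport equations in \eqref{inv} yield, for $s\ge3$,
\[
\ddt\iota_s\ls\big(\|w\|_{W^{s,\infty}}+\|v\|_{L^\infty}+\iota_3\big)\iota_s,\qquad\iota_s(0)\ls\e .
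\]
If $c_0$ is small, the case $s=3$ gives $\iota_3\ls\e$ on $[0,t']$. Then $\iota_s\ls\e$ for all $s$, and $y=O(\e)$ in $H^\infty$.

\step{Step 3: Closing the continuity argument.}
We have
\begin{equation}\label{split}
v-v_0=(\ell-\ell_0)+\Pi d+y-\sR\big(\mathsf q(v)-\mathsf q(v_0)\big).
\end{equation}
By \eqref{dL2}, $\|v-v_0\|\ls c_0$. Interpolation then gives $\|v-v_0\|_{W^{1,\infty}}\ls c_0^{1/2}$. It also bounds the last term of \eqref{split}, in $W^{s,\infty}$, by
\[
C_s\big(\|v\|_{L^\infty}+\|v_0\|_{L^\infty}\big)^{3/4}\|v-v_0\|_{L^\infty}^{3/4}\le C_s\,c_0^{1/4}\big(\|v\|_{L^\infty}+\|v_0\|_{L^\infty}\big).
\]
Hence, by \eqref{scat}, \eqref{dstr} and Step 2,
\[
\int_0^{t'}\|v-v_0\|_{W^{1,\infty}}\ud t\ls\e^{\gamma'-1/2}+c_0^{1/4}.
\]
For small $c_0$ and $\e$ this improves \eqref{boot}, so the solution exists up to time $c_0/\e$.

In \eqref{split} we now absorb the last term, first for $s=0$. For each $s$ there is $s'$ such that
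\begin{equation}\label{point}
\|v(t)\|_{W^{s,\infty}}\ls\|v_0(t)\|_{W^{s,\infty}}+\|\ell_0(t)\|_{W^{s',\infty}}+\|\Pi d(t)\|_{W^{s,\infty}}+\e .
\end{equation}
With \eqref{scat} and \eqref{dstr}, this proves the second bound in \eqref{intest}.

For the lower bound, note that $\cB_dg\ne0$ by Lemmas \ref{lem:symb} and \ref{lem:scat}. Since $J\to1$ strongly, \eqref{dL2} gives
\[
\|v-v_0\|\ge\|(a(t)-1)g\|-\|d\|\ge\tfrac12\e t\|\cB_dg\|-C(\e t)^2-C\e(1+t)^{1-\gamma}.
\]
This is at least $c\e t$ when $c_0$ is small and $t\ge t_0$.

\step{Step 4: Derivatives in $\e$.}
Let $L$ be large and $\e_1=c_0/L$. Consider the solutions $v^\theta$ of \eqref{ce} with $\e=\theta\e_1$, on $[0,L]$. Fix $0<\nu<2\gamma'-1$ and an integer $k_0$ with $\nu(k_0-\frac12)\ge3$. Suppose that $\|v\|_{H^{k_0}_\theta H^2}\le L$ on $[0,t']\subset[0,L]$.

The $\theta$-derivatives of $\ell$ are bounded in $H^\infty$, so $\|\p_\theta^{k_0}d\|_{L^2_\theta H^2}\ls L$. Apply to $f=\Pi d$ the inequality
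\[
\sup_\theta\|f\|_{L^\infty}\ls L^{\nu/2}\|f\|_{L^2_\theta L^\infty}+L^{-\nu(k_0-1/2)}\|\p_\theta^{k_0}f\|_{L^2_\theta L^\infty}.
\]
By \eqref{dstr}, the function $\sup_\theta\|\Pi d\|_{L^\infty}$ is $O(L^{\nu/2-\gamma'})$ in $L^2(0,t')$, and $\nu/2-\gamma'<-\frac12$. By interpolation in $x$ and \eqref{point}, it follows that $\int_0^{t'}\zeta_m\le C_m$ for every $m$, uniformly in $L$. Lemma \ref{lem:param} now bounds every norm $\|v\|_{H^k_\theta H^s}$ independently of $L$.

For $L\ge L_0$ this improves our supposition, so these bounds hold on $[0,L]$. By the Sobolev embedding in $\theta$, they give $\|\p_\e^kv(t)\|_{H^s}\ls L^k$ for $t\le L$ and $\e\le c_0/L$. Taking $L=\max(t,L_0)$ proves the first bound in \eqref{intest}.\qed

\section{Proof of the Main Theorems}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $k$ and $s\geq2$. Let $N=N_s\geq0$ be as in Proposition \ref{prop:lin}, and take $K\ge2N+k+3$.

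\step{Consistency.}
By \eqref{Nj}, \eqref{Gk} and \eqref{ce}, the triple $(F^I,E^I,B^I)$ solves \eqref{vml} up to an error $O(\e^K)$ in $H^sX^{-1}\times H^s\times H^s$, uniformly on $[0,\bar t]$. Here we use that $v$ is bounded in $H^\infty$, so that the cutoff $J$ contributes $O(\e^m)$ for every $m$.

By \eqref{intest} and \eqref{ce}, the value of this triple at $t=\e\tau$ differs from its Taylor polynomial of degree $K$ in $\e$ by $O(\e^{K+1}(1+\tau)^{K+1})$. In \eqref{layer}, such an error is always multiplied by an exponentially decaying layer. So the total residual $S^a$ of $(F^a,E^a,B^a)$ satisfies $\tn{S^a}'_s\ls\e^{K-1/2}$. By \eqref{match}, the error in the initial data is $O(\e^{K+1})$.

\step{Existence and error estimates.}
The difference $R=(F^\e-F^a,E^\e-E^a,B^\e-B^a)$ must solve \eqref{lin} with
\[
S=-S^a+\big(\e^{-1}\cC[F_R,F_R]+(E_R+\hp\times B_R)\cdot\nabla_pF_R,\ 0,\ 0\big).
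\]
By Lemma \ref{lem:coef}(b) and the algebra property of $H^s$, the quadratic term is a bilinear map of norm $O(\e^{-1})$ from $\tn{\cdot}_s$ to $\tn{\cdot}'_s$. By Proposition \ref{prop:lin} and our choice of $K$, the associated fixed point map is a contraction on the ball $\tn{R}_s\le\e^{K-N-1}$. This produces a solution with $\tn{R}_s\le\e^{k+2}$.

Taylor's formula in $\e$ and \eqref{intest} now give \eqref{mainest}. Since $\tilde F_0$ has zero moments, we have $(\int\psi F^\e\ud p,E^\e,B^\e)=V^I+O(\e)$ in $L^2$. So \eqref{lower} follows from Proposition \ref{prop:int}, after increasing $t_0$.

\step{Positivity and uniqueness.}
Since $F_R$ is small in $L^\infty_xX$, we have $A[F^\e]\ge c$. The negative part $F^\e_-$ and its $p$-gradient are square integrable, because $\bar\m\le|F^\e-\bar\m|$ wherever $F^\e<0$. Testing \eqref{vml} against $F^\e_-$ and using Lemma \ref{lem:coef}(b), we get $\ddt\|F^\e_-\|^2\le C\e^{-1}\|F^\e_-\|^2$. Hence $F^\e\ge0$.

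If $F'$ belongs to another solution in the stated class, write
\[
\cC[F^\e,F^\e]-\cC[F',F']=\cC[F^\e-F',F^\e]+\cC[F',F^\e-F'].
\]
The estimate of Step 1 in Section \ref{sec:lin} then shows that the two solutions coincide.\qed

\subsection{Proof of Theorem \ref{thm:lan}}

Delete the fields and the Gauss laws from \eqref{Nj}--\eqref{lin}. Section \ref{sec:pre} and Proposition \ref{prop:hom} do not involve them. The construction of the layers and case (A) of Proposition \ref{prop:int} are otherwise unchanged. In Section \ref{sec:lin}, the fourth term of the energy identity is absent. The preceding proof then applies as written.\qed

\end{document}
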